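\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage{parskip}
\usepackage{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Lc}{\mathcal L}
\newcommand{\RatM}{\mathsf{RatM}}
\newcommand{\KS}{\mathsf{KS}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\step}[1]{\medbreak$\blacktriangleright$ \emph{#1}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\newtheorem*{intromain}{Theorem \ref{thm:main}}
\newtheorem*{introreduc}{Proposition \ref{prop:reduc}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

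\begin{document}

\title{Rational subset membership in Heisenberg groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bodart's theorem that the Rational Subset Membership problem ($\RatM$) is decidable in $H_3(\Z)$, in its strong form about equations with rational constraints. The proof needs no case analysis and applies to more groups:
\begin{itemize}[leftmargin=6mm]
\item In a finitely generated $2$-step nilpotent group with cyclic derived subgroup, every rational subset is the image of a computable bounded regular language.
\item $\RatM$ is decidable in $H_{2m+1}(\Z)$ for every $m\ge1$, as Bodart conjectured.
\end{itemize}
\end{abstract}

\maketitle

Many algorithmic questions about a group ask whether an element lies in a finitely described subset. The Word Problem and Subgroup Membership are the classical examples. Allowing any subset described by a finite automaton leads to the following problem, for a group $G$ whose elements are given as matrices or as words in generators.

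\textbf{Rational Subset Membership problem ($\RatM(G)$)}
\begin{itemize}[leftmargin=20mm]
\item[Input:] A finite automaton labeled by elements of $G$, and an element $g\in G$.
\item[Output:] Whether the labels along some accepted path multiply to $g$.
\end{itemize}

It is decidable in free groups \cite{Benois} and in virtually abelian groups \cite{Grunschlag}; see \cite{Lohrey} for a survey. Automata with one vertex give Submonoid Membership, and automata made of a row of loops give the next problem.

\textbf{Knapsack problem ($\KS(G)$)}
\begin{itemize}[leftmargin=20mm]
\item[Input:] Elements $g,g_1,\ldots,g_r\in G$.
\item[Output:] Whether $g=g_1^{n_1}\cdots g_r^{n_r}$ for some $n_1,\ldots,n_r\in\N=\{0,1,2,\ldots\}$.
\end{itemize}

Among nilpotent groups, the border of decidability runs close to the Heisenberg groups
\[
H_{2m+1}(\Z)=\left\{\begin{pmatrix}1&\mathbf a&c\\0&I_m&\mathbf b^t\\0&0&1\end{pmatrix}\;\middle|\;\mathbf a,\mathbf b\in\Z^m,\ c\in\Z\right\}.
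\]
\begin{itemize}[leftmargin=8mm]
\item K\"onig, Lohrey and Zetzsche showed that Knapsack is decidable in $H_3(\Z)$, but undecidable in a large direct power of it \cite{KLZ}.
\item Colcombet, Ouaknine, Semukhin and Worrell solved Submonoid Membership in all Heisenberg groups \cite{COSW}.
\item Bodart solved $\RatM(H_3(\Z))$, and more generally single equations with rational constraints in $H_3(\Z)$. He conjectured that $\RatM(H_{2m+1}(\Z))$ is decidable for all $m$ \cite[Conjecture A]{Bodart}.
\item Shafrir solved membership in products of finitely generated submonoids, in nilpotent groups whose derived subgroup has Hirsch length $1$ \cite{Shafrir}.
\end{itemize}

We reprove the main theorem of \cite{Bodart} by an argument in which $m$ plays no role, so the conjecture follows as well.

\begin{intromain}
For every $m\ge1$, one can decide whether an equation with rational constraints in $H_{2m+1}(\Z)$ has a solution. In particular, $\RatM(H_{2m+1}(\Z))$ is decidable.
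\end{intromain}

We keep Bodart's strategy, which is to reduce the problem to one of Knapsack type and then apply the theorem of Grunewald and Segal on quadratic Diophantine equations \cite{GS}. That theorem is the only substantial result we quote, and it is used exactly as in \cite{Bodart,KLZ}. What we replace is the reduction, which is the difficult part of \cite{Bodart}.

\begin{introreduc}
Let $G$ be a finitely generated $2$-step nilpotent group with cyclic derived subgroup. Given a regular language $\Lc\subseteq G^\star$, one can compute a bounded regular language $\Lc'\subseteq\Lc$ such that $\ev(\Lc')=\ev(\Lc)$.
\end{introreduc}

This answers \cite[Question D.1]{Bodart}. The proof for $H_3(\Z)$ in \cite[\S3.2--3.3]{Bodart} projects the cycles of the automaton to $\Z^2$ and asks whether they span a line, the plane, a half-plane or a cone. The last two cases need their own normal forms, area estimates, and a separate treatment of elements near the boundary. The proof also relies on structure theorems for rational subsets of abelian groups and for submonoids of nilpotent groups.

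We use none of this. We count the \emph{syllables} of a path, meaning its maximal powers of a single edge, and show that a path with too many syllables can be simplified. Rearranging the edges of a path multiplies its value by a central element, which we regard as an integer error. There are two ideas.
\begin{enumerate}[leftmargin=8mm]
\item A short closed path through all the vertices in use can slide along a path and carry loops with it, changing the error only slightly at each step. This lets us lower the number of syllables with a \emph{bounded error of either sign}.
\item If this can be done in many disjoint places, then some of the errors cancel exactly.
\end{enumerate}

The closest earlier argument is Shafrir's, for automata with one vertex \cite{Shafrir}. He moves the copies of a generator towards extremal positions, observes that the resulting errors have bounded gaps, and balances positive errors against negative ones by pigeonhole. We borrow all three points. In a general automaton, a loop can only be placed where the path visits its vertex, so the gaps are unbounded; the sliding path is what repairs this. Bounds on the number of syllables, for real exponents in $2$-step nilpotent Lie groups, go back to Stoll \cite{Stoll}. Attaching cycles to a short path through all vertices is familiar from proofs of Parikh's theorem \cite{Parikh}, and our choice of signs in (2) is the one-dimensional case of the Steinitz argument (see e.g.\ \cite{EW}).

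\section{Background on rational subsets}

\subsection{Definition}
An \emph{automaton} over a group $G$ is a finite directed graph $(V,E)$, possibly with multiple edges, together with a label $\bar e\in G$ for each edge $e$, a start vertex, and a set of accept vertices. We write paths as words over $E$ and allow an empty path at each vertex. The number of edges of a path $w$ is $\abs w$, and its \emph{value} $\bar w\in G$ is the product of their labels.

$\star$ A path is \emph{accepted} if it leads from the start vertex to an accept vertex. The label sequences of accepted paths form a \emph{regular language} $\Lc\subseteq G^\star$. Their values form the \emph{rational subset} $\ev(\Lc)\subseteq G$.

$\star$ A regular language is \emph{bounded} if it is a finite union of languages $t_0\{u_1\}^*t_1\cdots\{u_r\}^*t_r$, where the $t_i$ and $u_i$ are words.

$\star$ A \emph{loop} is a single edge from a vertex to itself. A \emph{simple cycle} is a non-empty closed path with no repeated vertex other than its two ends.

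$\star$ A \emph{syllable} of a path $w$ is a maximal factor of the form $e^x$ with $e\in E$ and $x\ge1$. Note that $x=1$ unless $e$ is a loop. We write $\norm w$ for the number of syllables of $w$. A \emph{segment} of $w$ is a factor consisting of whole syllables.

$\star$ A path is \emph{tight} if no path with the same endpoints and the same value has fewer syllables.

\subsection{Tight paths}
We \emph{saturate} an automaton as follows: for each simple cycle $c$ of length at least $2$, add a loop labeled $\bar c$ at the initial vertex of $c$. This adds finitely many edges. It creates no new simple cycle of length at least $2$, and does not change the rational subset.

\begin{lem}\label{lem:tight}
In a saturated automaton,
\begin{enumerate}[leftmargin=8mm,label={\normalfont(\alph*)}]
\item every segment of a tight path is tight;
\item every tight path with at least $\abs V$ syllables contains a loop.
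\end{enumerate}
\end{lem}
\begin{proof}
(a) If $v$ is a segment of $w=\alpha v\beta$, then $\norm w=\norm\alpha+\norm v+\norm\beta$, while $\norm{\alpha v'\beta}\le\norm\alpha+\norm{v'}+\norm\beta$ for any replacement $v'$.

(b) A loop-free path has as many syllables as edges. If it has at least $\abs V$ of them, it repeats a vertex, so it has a factor which is a simple cycle of length at least $2$. Replacing this factor by the corresponding loop lowers the number of syllables.
\end{proof}

\subsection{The area}
From now on, $G$ is a finitely generated group with $[G,G]=\langle z\rangle$ and $z$ central. We write $[g,h]=ghg^{-1}h^{-1}$. Given an automaton over $G$, fix integers $\omega(e,f)$, for $e,f\in E$, such that
\[
[\bar e,\bar f]=z^{\omega(e,f)}\qquad\text{and}\qquad\omega(f,e)=-\omega(e,f).
\]
They can be found by search, as $G$ has decidable Word Problem. In $H_{2m+1}(\Z)$ they are simply $\mathbf a\cdot\mathbf b'-\mathbf a'\cdot\mathbf b$. Let $\Omega\ge1$ be an integer bounding all $\abs{\omega(e,f)}$. By analogy with $H_3(\Z)$, we define the \emph{area} of a word over $E$ by
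\[
A(e_1e_2\cdots e_n)=\frac12\sum_{i<j}\omega(e_i,e_j).
\]

\begin{lem}\label{lem:area}
If $w'$ is obtained by permuting the letters of $w$, then $A(w')-A(w)\in\Z$ and $\bar w'=\bar w\,z^{A(w')-A(w)}$. If only the letters in a factor of length at most $\ell$ are permuted, then $\abs{A(w')-A(w)}\le\Omega\ell^2$.
\end{lem}
\begin{proof}
Replacing a factor $fe$ by $ef$ adds $\omega(e,f)$ to the area and multiplies the value by $z^{\omega(e,f)}$. Any permutation of $\ell$ consecutive letters takes at most $\ell^2$ such swaps.
\end{proof}

\section{Reduction to bounded regular languages}

In \S\ref{ssec:slide}--\ref{ssec:cancel} we prove the following.

\begin{prop}\label{prop:reduc}
Let $G$ be a finitely generated $2$-step nilpotent group with cyclic derived subgroup. Given a regular language $\Lc\subseteq G^\star$, one can compute a bounded regular language $\Lc'\subseteq\Lc$ such that $\ev(\Lc')=\ev(\Lc)$.
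\end{prop}

Take an automaton for $\Lc$, saturate it, and let $(V,E)$ be the resulting graph. Our task is to bound the number of syllables of its tight paths.

\subsection{Sliding a closed path}\label{ssec:slide}

A \emph{rearrangement} of a path is a path with the same endpoints, obtained by permuting its letters. An \emph{$\ell$-chain} is a finite sequence of paths with the same endpoints, each obtained from the previous one by permuting the letters in a factor of length at most $\ell$.

Let $v$ be a path, and let $c$ be a closed path which visits every vertex of $v$. An \emph{insertion of $c$ into $v$} is a path $\alpha c'\beta$, where $v=\alpha\beta$ and $c'$ is a cyclic permutation of $c$ starting at the final vertex of $\alpha$.

\begin{lem}\label{lem:slide}
Any two insertions of $c$ into $v$ are joined by a $(\abs c+1)$-chain consisting of insertions of $c$ into $v$.
\end{lem}
\begin{proof}
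Since $c$ visits every vertex of $v$, there is an insertion at every position of $v$. Two insertions $\alpha c'\beta$ and $\alpha c''\beta$ at the same position, or $\alpha\,c'e\,\beta$ and $\alpha\,ec''\,\beta$ at adjacent positions, differ by permuting a factor of length at most $\abs c+1$.
\end{proof}

\subsection{Main discussion}

The next lemma removes syllables at the price of a bounded error, whose sign we may choose. Set $k=4\abs E+2$.

\begin{lem}\label{lem:approx}
Let $L\ge1$ and $C=\Omega(2L+2)^2$. Suppose that a path $w$ is cut into $k$ segments of $L$ syllables each, and that each of these segments contains a loop and visits every vertex of $w$. Then $w$ has rearrangements $w^+$ and $w^-$, both with fewer syllables than $w$, such that
\[
A(w)-C\le A(w^-)\le A(w)\le A(w^+)\le A(w)+C.
\]
\end{lem}
\begin{proof}
Write $w=t_0e_1^{x_1}t_1\cdots e_r^{x_r}t_r$, where the $e_i^{x_i}$ are the syllables made of loops and the $t_i$ are loop-free paths, possibly empty. With $s=\abs{t_0t_1\cdots t_r}$, we have
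\[
\norm w=s+r\ge s+k.
\]
For $y\in\N^r$, consider the path
\[
w(y)=t_0e_1^{y_1}t_1\cdots e_r^{y_r}t_r.
\]
A \emph{transfer} from $i$ to $j$, allowed when $e_i=e_j$ and $y_i>0$, subtracts $1$ from $y_i$ and adds $1$ to $y_j$. It replaces $w(y)$ by a rearrangement.

\step{We gather the loops, once to raise the area and once to lower it.}

Suppose that $e_i=e_j=e$ and $y_i,y_j>0$ for some $i<j$, and write $w(y)=\alpha e^{y_i}\beta e^{y_j}\gamma$. Each transfer from $j$ to $i$ adds the same amount to the area, namely the sum of $\omega(e,f)$ over the letters $f$ of $\beta$. Each transfer from $i$ to $j$ subtracts that amount. So, by transfers between $i$ and $j$, we can make one of $y_i,y_j$ zero without decreasing the area. We can also do so without increasing it. Either way the support of $y$ shrinks.

Starting from $x=(x_1,\ldots,x_r)$ and repeating, we obtain vectors $x^+$ and $x^-$ with
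\begin{equation}\label{eq:sandwich}
A(w(x^-))\le A(w)\le A(w(x^+)),
\end{equation}
in each of which every loop of $w$ has all its copies at a single index. The set $J=\supp x^-\cup\supp x^+$ therefore has at most $2\abs E$ elements. Moving the copies of each loop from its index in $x^-$ to its index in $x^+$, we pass from $x^-$ to $x^+$ by transfers, through vectors supported in $J$.

\step{We find a short closed path $c$ which these transfers do not touch.}

Group the $k$ given segments into $2\abs E+1$ pairs of neighbours. One pair contains none of the syllables $e_i^{x_i}$ with $i\in J$. Erase the loops from its two segments. This leaves consecutive loop-free paths $u$ and $u'$ of length at most $L$, each of which still visits every vertex of $w$. Let $c$ be $u$ followed by a prefix of $u'$ ending at the initial vertex of $u$. Then $c$ is closed and loop-free, has length at most $2L$, and visits every vertex of $w$.

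If $y$ is supported in $J$, then $w(y)$ consists of the powers $e_i^{y_i}$, for $i\in J$, alternating with loop-free paths that do not depend on $y$. One of these paths contains $uu'$. Let $v(y)$ be the path obtained from $w(y)$ by deleting this occurrence of $c$. Thus $w(y)$ is an insertion of $c$ into $v(y)$.

\step{We use $c$ to carry out each transfer in small steps.}

Let $y\to y'$ be a transfer of a loop $e$ from $i$ to $j$, with $y,y'$ supported in $J$. Let $y''$ be $y$ with $y_i$ lowered by $1$. Then
\[
v(y)=\alpha e\beta,\qquad v(y')=\alpha'e\beta',\qquad v(y'')=\alpha\beta=\alpha'\beta'
\]
for some paths $\alpha,\beta,\alpha',\beta'$. Let $c'$ be a cyclic permutation of $c$ starting at the vertex of $e$, and consider the four paths
\[
w(y),\qquad\alpha\,c'e\,\beta,\qquad\alpha'c'e\,\beta',\qquad w(y').
\]
The first two are insertions of $c$ into $v(y)$. The middle two are insertions of the closed path $c'e$ into $v(y'')$. The last two are insertions of $c$ into $v(y')$. Applying Lemma \ref{lem:slide} three times, we join $w(y)$ to $w(y')$ by a $(2L+2)$-chain. (In words, $c$ travels to $e$, carries it to its destination, and returns.)

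Concatenating these chains gives a $(2L+2)$-chain $p_0,p_1,\ldots,p_T$ from $w(x^-)$ to $w(x^+)$. Every $p_t$ is a rearrangement of $w$, so exactly $s$ of its letters are not loops. Moreover, $p_t$ is an insertion of a closed path containing at most one loop into a path whose loops form at most $\abs J$ syllables. The insertion splits at most one of these syllables, so
\[
\norm{p_t}\le s+\abs J+2\le s+2\abs E+2<s+k\le\norm w.
\]

\step{We stop when the area crosses $A(w)$.}

By \eqref{eq:sandwich} we have $A(p_0)\le A(w)\le A(p_T)$, and by Lemma \ref{lem:area} consecutive areas in the chain differ by at most $C$. Take for $w^+$ the first $p_t$ with $A(p_t)\ge A(w)$, and for $w^-$ the last $p_t$ with $A(p_t)\le A(w)$.
\end{proof}

\subsection{Cancelling the errors}\label{ssec:cancel}

Define an increasing sequence of integers by
\[
N_0=\abs V,\qquad N_n=2\,\Omega\,(2N_{n-1}+2)^2\cdot kN_{n-1}.
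\]

\begin{lem}\label{lem:bound}
A tight path which visits at most $n$ vertices has fewer than $N_n$ syllables.
\end{lem}
\begin{proof}
We use induction on $n$, the case $n=0$ being vacuous. Let $n\ge1$, $L=N_{n-1}$ and $C=\Omega(2L+2)^2$, so that $N_n=2C\cdot kL$. Suppose that $w$ is tight, visits at most $n$ vertices, and has at least $N_n$ syllables.

By Lemma \ref{lem:tight}, every segment of $w$ with $L$ syllables is tight and contains a loop. By induction it visits at least $n$ vertices, hence all the vertices of $w$. So if we write
\[
w=w_1w_2\cdots w_{2C}\,w',
\]
where each $w_j$ is a segment with $kL$ syllables, then Lemma \ref{lem:approx} applies to every $w_j$. Put $\sigma_0=0$ and, for $j=1,\ldots,2C$, define
\[
\tilde w_j=\begin{cases}w_j^+&\text{if }\sigma_{j-1}\le0,\\ w_j^-&\text{if }\sigma_{j-1}>0,\end{cases}
\qquad\qquad
\sigma_j=\sigma_{j-1}+A(\tilde w_j)-A(w_j).
\]
The $2C+1$ integers $\sigma_0,\ldots,\sigma_{2C}$ all lie in $(-C,C]$, so $\sigma_i=\sigma_j$ for some $i<j$. In $w$, replace $w_{i+1},\ldots,w_j$ by $\tilde w_{i+1},\ldots,\tilde w_j$. The new path has the same endpoints and fewer syllables. By Lemma \ref{lem:area}, and since $z$ is central, its value is $\bar w\,z^{\sigma_j-\sigma_i}=\bar w$. This contradicts the tightness of $w$.
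\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:reduc}]
List the accepted paths $f_1\cdots f_r$ of the saturated automaton which have $r<N_{\abs V}$ edges. Let $\Lc'$ be the union of the corresponding languages $F_1\cdots F_r$, where
\begin{itemize}[leftmargin=8mm]
\item $F_i=\{\bar f_i\}$ if $f_i$ is not a loop,
\item $F_i=\{\bar f_i\}^*$ if $f_i$ is a loop of the original automaton,
\item $F_i=\{u\}^*$ if $f_i$ was added for a simple cycle whose label sequence is $u$.
\end{itemize}
This language is bounded, regular, computable, and contained in $\Lc$. Conversely, any $g\in\ev(\Lc)$ is the value of a tight accepted path, say with syllables $f_1^{x_1},\ldots,f_r^{x_r}$. We have $r<N_{\abs V}$ by Lemma \ref{lem:bound}, so $f_1\cdots f_r$ is on the list and $g\in\ev(F_1\cdots F_r)$.
\end{proof}

\subsection{Equations under rational constraints}

The remaining step is the standard one, following \cite{DLS}, \cite[Theorem 6.8]{KLZ} and \cite[\S3.4]{Bodart}.

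\begin{defi}
An \emph{equation with rational constraints} in $G$ is given by a word $W$ in variables $\xi_1^{\pm1},\ldots,\xi_n^{\pm1}$ and elements of $G$, together with automata for rational subsets $R_1,\ldots,R_n\subseteq G$. A \emph{solution} is a tuple $(g_1,\ldots,g_n)\in R_1\times\cdots\times R_n$ such that $W(g_1,\ldots,g_n)=1$.
\end{defi}

The question whether $g\in R$ is the case $W=\xi_1g^{-1}$ and $R_1=R$. We need one result from number theory.

\begin{thm*}[Grunewald--Segal \cite{GS}]
There is an algorithm which, given one equation of degree at most $2$ and finitely many linear equations, in $d$ unknowns and with integer coefficients, decides whether they have a common solution in $\N^d$.
\end{thm*}

\begin{thm}\label{thm:main}
For every $m\ge1$, one can decide whether an equation with rational constraints in $H_{2m+1}(\Z)$ has a solution. In particular, $\RatM(H_{2m+1}(\Z))$ is decidable.
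\end{thm}
\begin{proof}
The derived subgroup of $H_{2m+1}(\Z)$ is the central cyclic subgroup $\{\mathbf a=\mathbf b=0\}$. By Proposition \ref{prop:reduc}, we can therefore write each $R_i$ as a finite union of sets
\[
\{h_0g_1^{n_1}h_1\cdots g_r^{n_r}h_r\mid n_1,\ldots,n_r\in\N\}.
\]
We try each of the finitely many ways of choosing one such set for every $i$. Give each variable $\xi_i$ its own unknown exponents, and substitute the resulting expression for every occurrence of $\xi_i$ in $W$. The equation becomes
\[
(I+X_1)^{\ell_1}\cdots(I+X_q)^{\ell_q}=I,
\]
where each $I+X_j$ is a known element of $H_{2m+1}(\Z)$, and each $\ell_j$ is $\pm1$ or $\pm$ an unknown. A product of two of the $X_j$ vanishes outside the top right entry, and a product of three is zero. The equation thus reads
\[
\sum_j\ell_jX_j+\sum_j\frac{\ell_j(\ell_j-1)}2X_j^2+\sum_{i<j}\ell_i\ell_jX_iX_j=0.
\]
After multiplying by $2$, the top right entry gives one equation of degree at most $2$ with integer coefficients, and the other entries give linear equations. The theorem of Grunewald and Segal decides whether this system has a solution in non-negative integers.
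\end{proof}

\section{Further questions and remarks}

$\blacktriangleright$ The bound on the number of syllables is explicit. Since $N_n\le32\,\Omega k\,N_{n-1}^3$, we have
\[
N_{\abs V}\le\big(32\,\Omega k\abs V\big)^{3^{\abs V}}.
\]
We have not tried to optimize it. For automata with one vertex, Shafrir's argument gives a better bound \cite{Shafrir}.

\textbf{Question.} In a saturated automaton, is the number of syllables of a tight path bounded by a polynomial in $\abs V$, $\abs E$ and $\Omega$?

$\blacktriangleright$ Our argument does not settle whether Proposition \ref{prop:reduc} holds in all finitely generated $2$-step nilpotent groups \cite[Question D.2]{Bodart}. Lemma \ref{lem:slide} does not involve the group, and Lemma \ref{lem:area} has an obvious version with vector-valued area. However, gathering the loops, stopping along the chain and choosing the signs all use the order on $\Z$. In nilpotency class $3$ the proposition can fail, as Bodart shows for the free $3$-step nilpotent group of rank $2$ \cite[\S4]{Bodart}.

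\end{document}
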